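# Dense monochromatic infinite paths and forests: proofs of conjectures of Day–Lo and Lamaison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k\ge3$, every $k$-colouring of the edges of $K_{\mathbb N}$ contains a monochromatic path of upper density at least $1/(k-1)$. This was conjectured by Day and Lo, and is best possible whenever $k-1$ is a prime power. For two colours, we prove a conjecture of Lamaison, which extends the sharp density theorem for paths to an explicit formula for all locally finite forests and for clique factors. We also disprove the bipartite conjectures of Day and Lo and of Corsten, DeBiasio and McKenney.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. The *upper density* of $A\subseteq\mathbb N$ is $\bar d(A)=\limsup_{n\to\infty}|A\cap[n]|/n$. The upper density of a subgraph of $K_{\mathbb N}$ is that of its vertex set. All colourings are edge-colourings.

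Erdős and Galvin [8] showed that every 2-colouring of $K_{\mathbb N}$ contains a monochromatic path of upper density at least $2/3$. DeBiasio and McKenney [6] improved this to $3/4$, and Lo, Sanhueza-Matamala and Wang [12] to $(9+\sqrt{17})/16$. Corsten, DeBiasio, Lamaison and Lang [3] then obtained $(12+\sqrt8)/17$ and showed that this constant cannot be improved.

The sharp constants remained open in two directions: paths in more colours, and other graphs in two colours. We prove the conjectured bound in each.

### Paths in more colours

Rado's path partition theorem [13] gives a monochromatic path of upper density at least $1/k$ in every $k$-colouring of $K_{\mathbb N}$. For every prime power $q\le k-1$, DeBiasio and McKenney [6, Corollary 3.5] gave a $k$-colouring in which all monochromatic paths have upper density at most $1/q$.

Day and Lo [5, Conjecture 1.1] conjectured that upper density $1/(k-1)$ can always be reached when $k\ge3$. They proved this for $k=3$, and obtained $1/3-\varepsilon$ for $k=4$ and every $\varepsilon>0$. For $k\ge5$, the best lower bound we know of in the literature is Rado's $1/k$.

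**Theorem 1.** *Let $k\ge3$.*

1. *Every $k$-colouring of $K_{\mathbb N}$ contains a monochromatic path $P$ with $\bar d(P)\ge 1/(k-1)$.*
2. *There is a $k$-colouring of $K_{\mathbb N}$ in which every monochromatic path $P$ has $\bar d(P)\le1/(k-2)$.*

Part 1 is the Day–Lo conjecture. By [6], it is sharp whenever $k-1$ is a prime power. Part 2 improves the upper bound of [6] whenever neither $k-1$ nor $k-2$ is a prime power.

### Two colours

For a countably infinite graph $H$, let $\rho(H)$ be the supremum of those $\alpha$ for which every 2-colouring of $K_{\mathbb N}$ contains a monochromatic copy of $H$ of upper density at least $\alpha$. Put
$$\lambda(H)=\liminf_{n\to\infty}\frac1n\min\{|N(I)|: I\text{ independent in }H,\ |I|=n\}.$$

Lamaison [11] proved that $\rho(H)=f(\lambda(H))$ for every infinite locally finite forest $H$. Here $f$ is defined by a variational problem, recalled in Section 5. He proved that $\frac{\lambda+1}{2\lambda+1}\le f(\lambda)\le F(\lambda)$, where
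$$
F(\lambda)=\begin{cases}\dfrac{2\lambda^2+3\lambda+7+2\sqrt{\lambda+1}}{4\lambda^2+4\lambda+9},&0\le\lambda<3,\\[2ex] \dfrac{\lambda+1}{2\lambda},&\lambda\ge3,\end{cases}
$$
and $f(\infty)=F(\infty)=1/2$. He showed that $f=F$ on $[0,1]$ and conjectured equality everywhere. The path theorem of [3] corresponds to $\lambda=1$. Balogh and Lamaison [1] later proved $f(2)\ge1-1/\sqrt7\approx0.622$, whereas $F(2)\approx0.741$.

**Theorem 2.** *$f(\lambda)=F(\lambda)$ for all $\lambda>1$. Consequently $\rho(H)=F(\lambda(H))$ for every infinite locally finite forest $H$.*

Let $T_D$ be the infinite $D$-ary tree, and let $\omega\cdot G$ be the union of countably infinitely many disjoint copies of $G$. It is known that $\rho(T_D)=f(D)$ [11], and that $\rho(\omega\cdot K_r)=f(r-1)$ and $\rho(\omega\cdot C_{2\ell+1})=f(1+1/\ell)$ [1]. Theorem 2 evaluates all of these. In particular,
$$
\rho(T_2)=\rho(\omega\cdot K_3)=\frac{21+\sqrt{12}}{33},\qquad \rho(T_D)=\rho(\omega\cdot K_{D+1})=\frac{D+1}{2D}\quad(D\ge3).
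$$

### The bipartite problem

Let $K_{\mathbb N,\mathbb N}$ be the complete bipartite graph between the odd and the even positive integers. Day and Lo reduced Theorem 1(1) to a bipartite conjecture [5, Conjecture 1.5]. That conjecture asserts in particular that every $k$-colouring of $K_{\mathbb N,\mathbb N}$ contains a monochromatic path of upper density at least $1/k$. They proved the lower bound $1/(2k-3)-\varepsilon$ for $k\ge3$.

Corsten, DeBiasio and McKenney [4] conjectured more strongly that every $k$-coloured $K_{\mathbb N,\mathbb N}$ can be partitioned into a finite set and at most $k$ monochromatic paths.

**Theorem 3.** *For $k\ge5$ there is a $k$-colouring of $K_{\mathbb N,\mathbb N}$ in which every monochromatic path has upper density at most $1/(2k-8)$.*

Thus both bipartite conjectures fail for every $k\ge9$, and the optimal bipartite constant is $(1+o(1))/(2k)$. In particular, the reduction in [5] cannot prove Theorem 1(1) for all $k$. We use instead an eigenvalue argument on a finite hypergraph built from ultrafilters.

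## 2. A hypergraph lemma

In a *$k$-partite hypergraph*, the vertices are divided into $k$ parts and every edge has exactly one vertex in each part.

**Lemma 4.** *Let $k\ge2$, and let $\mathcal H$ be a $k$-partite hypergraph on a finite set $Q$, with no isolated vertices and with $|Q|>k$. Let $y_1,\dots,y_m\subseteq Q$ be sets, each of which is contained in some edge and meets every edge. Let $w_1,\dots,w_m\ge0$ have sum $1$. Then some $z\in Q$ has load*
$$L(z):=\sum_{b:\,z\in y_b}w_b\ \ge\ \frac1{k-1}.$$

When the $y_b$ are themselves edges, this is the dual form of Gyárfás's theorem [10] that every $k$-coloured $K_n$ has a monochromatic component on at least $n/(k-1)$ vertices; see also Füredi [9]. We need the more general form, in which the $y_b$ may be disjoint from one another.

*Proof.* Put $n=|Q|$ and $t=\max_z L(z)$. We first add singletons to make all loads equal. Let $I$ be the disjoint union of $[m]$ and $Q$. For $z\in Q$, set $y_z=\{z\}$ and $w_z=t-L(z)\ge0$. Set $e_b=1$ for $b\in[m]$ and $e_b=0$ for $b\in Q$. Then
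$$
\sum_{b\in I:\,z\in y_b}w_b=t\quad\text{for all }z\in Q,\qquad \sum_{b\in I}w_be_b=1. \tag{1}
$$

For each $a\in I$, choose an edge $x_a\supseteq y_a$. Define an $I\times I$ matrix $M$ by
$$M_{ab}=w_b\bigl(|x_a\cap y_b|-e_b\bigr).$$
Its entries are nonnegative, because $y_b$ meets every edge when $e_b=1$. By (1), every row has sum $kt-1$. Hence every complex eigenvalue of $M$ has modulus at most $kt-1$. Since $y_a\subseteq x_a$, (1) also gives
$$\operatorname{tr}M=\sum_{a\in I}w_a(|y_a|-e_a)=nt-1.$$

Next we bound the rank. In terms of indicator vectors in $\mathbb R^Q$,
$$M_{ab}=\Bigl\langle \mathbf 1_{x_a},\ w_b\Bigl(\mathbf 1_{y_b}-\frac{e_b}{k}\mathbf 1_Q\Bigr)\Bigr\rangle .$$
Every $\mathbf 1_{x_a}$ lies in the space of vectors having the same coordinate sum on each of the $k$ parts. This space has dimension $n-k+1$. So $M$ has rank at most $n-k+1$, and therefore at most $n-k+1$ nonzero eigenvalues, counted with algebraic multiplicity. It follows that
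$$nt-1\le(n-k+1)(kt-1).$$
Subtracting $kt-1$ from both sides gives $(n-k)t\le(n-k)(kt-1)$. As $n>k$, we obtain $(k-1)t\ge1$. ∎

## 3. Proof of Theorem 1(1)

We quote one finite result, a consequence of the regularity lemma and a Ramsey theorem for matchings.

**Lemma 5** ([5, Corollary 2.2]). *For all $k\ge3$ and $\varepsilon>0$ there are integers $T$ and $n_0$ with the following property. Every $k$-coloured $K_n$ with $n\ge n_0$ contains at most $T$ vertex-disjoint paths, all of the same colour, which together cover at least $(2-\varepsilon)n/(k+1)$ vertices.*

Fix a colouring of $K_{\mathbb N}$ with colour set $[k]$. Let $N_i(v)$ be the set of neighbours of $v$ in colour $i$. Suppose for a contradiction that every monochromatic path has upper density less than $1/(k-1)$.

Linked sets and the ultrafilter partitions used below are standard tools for Rado's theorem; see [7]. Step 4 follows Day and Lo [5].

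### Step 1: cores

Call $A\subseteq\mathbb N$ *$i$-linked* if it is infinite and, for all distinct $u,v\in A$ and every finite $S\subseteq\mathbb N\setminus\{u,v\}$, there is a $u$–$v$ path of colour $i$ avoiding $S$. The path may use vertices outside $A$. We need three facts.

**(a)** *Every $i$-linked set $A$ is contained in a path of colour $i$.* Start at a vertex of $A$. Repeatedly join the current endpoint to the least uncovered vertex of $A$, avoiding all other vertices used so far.

**(b)** *If $A$ and $B$ are $i$-linked and $A\cap B$ is infinite, then $A\cup B$ is $i$-linked.* Given $u,v,S$, join both $u$ and $v$ to a vertex of $(A\cap B)\setminus(S\cup\{u,v\})$ by paths of colour $i$ avoiding $S$. The resulting walk contains the required path.

**(c)** *If $A$ is $i$-linked and $N_i(v)\cap A$ is infinite, then $A\cup\{v\}$ is $i$-linked.* Indeed, $v$ has a neighbour of colour $i$ in $A$ outside any given finite set.

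An *$i$-core* is a maximal $i$-linked set. By (b), every $i$-linked set lies in a unique $i$-core, namely the union of its $i$-linked supersets. Also by (b), distinct $i$-cores have finite intersection.

All ultrafilters below are nonprincipal ultrafilters on $\mathbb N$. Every infinite set belongs to such an ultrafilter. Fix one, $\mathcal U$, and define
$$\nu(A)=\lim_{n\to\mathcal U}\frac{|A\cap[n]|}{n}.$$
This is a finitely additive probability measure on all subsets of $\mathbb N$. It vanishes on finite sets and satisfies $\nu(A)\le\bar d(A)$.

By (a), every core has measure less than $1/(k-1)$. Since distinct $i$-cores have finite intersection, at most $1/\delta$ of them have measure at least $\delta$, for any $\delta>0$. In particular, only finitely many cores have measure at least $1/k$. So there is $t$ with $1/k\le t<1/(k-1)$ such that
$$\nu(K)\le t\quad\text{for every core }K.$$
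Put $\eta=1-(k-1)t>0$.

### Step 2: the hypergraph

For an ultrafilter $p$ and $i\in[k]$, let
$$U_i(p)=\{v\in\mathbb N: N_i(v)\in p\}.$$
The sets $U_1(p),\dots,U_k(p)$ partition $\mathbb N$. Any two vertices of $U_i(p)$ have infinitely many common neighbours in colour $i$, so $U_i(p)$ is finite or $i$-linked. In either case $\nu(U_i(p))\le t$.

These $k$ measures sum to $1$, so each is at least $\eta$. Thus $U_i(p)$ is infinite and lies in a unique $i$-core $K_i(p)$, and $\nu(K_i(p))\ge\eta$. Moreover,
$$\text{if $K$ is an $i$-core and $K\in p$, then }K=K_i(p). \tag{2}$$
To see this, let $v\in U_i(p)$. The set $N_i(v)\cap K$ belongs to $p$, so it is infinite. By (c) and maximality, $v\in K$. Hence $U_i(p)\subseteq K$, which proves (2).

Let $\mathcal H$ be the hypergraph whose edges are the sets
$$x(p)=\{(i,K_i(p)):i\in[k]\},$$
where $p$ ranges over all ultrafilters. Its vertex set $Q$ is the union of these edges. Then $\mathcal H$ is $k$-partite and has no isolated vertices. It is finite, since $|Q|\le k/\eta$.

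### Step 3: the hypergraph has only one edge

For $y\subseteq Q$, let $A_y$ be the set of all $v\in\mathbb N$ such that
$$\{(i,K)\in Q:v\in K\}=y.$$
These finitely many sets partition $\mathbb N$. Give $y$ the weight $\nu(A_y)$. The weights sum to $1$, and the load of $(i,K)\in Q$ is $\nu(K)\le t$.

Suppose $y$ has positive weight, so that $A_y$ is infinite. We check the two hypotheses of Lemma 4.

- *The set $y$ meets every edge $x(p)$.* Take $v\in A_y$. For some $i$ we have $v\in U_i(p)\subseteq K_i(p)$, and then $(i,K_i(p))\in y$.
- *The set $y$ is contained in an edge.* Choose $p$ with $A_y\in p$. If $(i,K)\in y$, then $A_y\subseteq K$, so $K\in p$. By (2), $K=K_i(p)$. Hence $y\subseteq x(p)$.

All loads are less than $1/(k-1)$, so Lemma 4 forces $|Q|=k$. In other words, $K_i:=K_i(p)$ does not depend on $p$.

Let $E_i=\mathbb N\setminus\bigcup_{j\ne i}K_j$. Then $\nu(E_i)\ge\eta$, so $E_i$ is infinite. Suppose $v\in E_i$ and $N_j(v)$ is infinite for some $j\ne i$. Choosing $p$ with $N_j(v)\in p$ gives $v\in U_j(p)\subseteq K_j$, a contradiction. Therefore
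$$N_i(v)\text{ is cofinite for every }v\in E_i. \tag{3}$$

### Step 4: building a dense path

We grow finite paths $P_1,\dots,P_k$, where $P_i$ has colour $i$ and its last vertex is in $E_i$. Different $P_i$ need not be disjoint. Initially each $P_i$ is a single vertex of $E_i$.

At stage $j\ge1$, take $T$ and $n_0$ from Lemma 5 with $\varepsilon=1/j$. Choose $m$ so that $[m]$ contains all the current paths and, for every $i$, at least $T$ vertices of $E_i\setminus V(P_i)$. By (3), there is $m'>m$ such that, for every $i$, each vertex of $E_i\cap[m]$ is joined in colour $i$ to every vertex greater than $m'$.

Take $n\ge\max(n_0,jm')$ and apply Lemma 5 to $\{m'+1,\dots,m'+n\}$. We obtain at most $T$ disjoint paths of some colour $i$. Append them to $P_i$ one at a time, following each by a vertex of $E_i\cap[m]$ not yet on $P_i$. The extended path has colour $i$, ends in $E_i$, and satisfies
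$$\frac{|V(P_i)\cap[m'+n]|}{m'+n}\ge\frac{2-1/j}{k+1}\cdot\frac{j}{j+1}.$$

Some colour is chosen at infinitely many stages. The limiting path in that colour has upper density at least $2/(k+1)$. Since $k\ge3$, this is at least $1/(k-1)$, a contradiction. ∎

## 4. Constructions

The idea is to spend two colours on all edges whose ends have comparable size, in such a way that these two colours contain no infinite path.

Let $\beta(v)=\min\{j\ge1:v\le j!\}$ and $B_j=\beta^{-1}(j)$. Call an edge $uv$ *short* if $|\beta(u)-\beta(v)|\le1$, and *long* otherwise.

Colour a short edge black if it lies inside some $B_{2j-1}\cup B_{2j}$, and white otherwise. Every white edge lies inside some $B_{2j}\cup B_{2j+1}$. Thus all black and all white components are finite, and paths in these two colours have density zero.

**Lemma 6.** *Let $A\subseteq\mathbb N$. If every edge of an infinite path $P$ is long and has its smaller end in $A$, then $\bar d(P)\le\bar d(A)$.*

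*Proof.* Let $n\ge3$. If $uv$ is long and $u<v\le n$, then
$$u\le(\beta(n)-2)!<\frac{n}{\beta(n)-1}.$$
Every vertex of $(V(P)\cap[n])\setminus A$ is the larger end of an edge of $P$. It therefore has a neighbour on $P$ smaller than $n/(\beta(n)-1)$. Since $P$ has maximum degree two, there are at most $2n/(\beta(n)-1)=o(n)$ such vertices. ∎

*Proof of Theorem 1(2).* Colour the short edges as above. Colour each long edge by the residue of its smaller end modulo $k-2$. This uses $k$ colours in total. Lemma 6, applied with $A$ a residue class, gives the bound. ∎

*Proof of Theorem 3.* Put $m=k-4$. Let $V_1,\dots,V_m$ be the odd residue classes modulo $2m$, and let $W_1,\dots,W_m$ be the even ones. Colour the short edges of $K_{\mathbb N,\mathbb N}$ as above. For the long edges we use a pattern in the spirit of the finite constructions in [2]. A long edge between $V_a$ and $W_b$ receives the following colour.

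| | $a\ne b$ | $a=b$ |
|---|---|---|
| smaller end in $V_a$ | $a$ | $m+1$ |
| smaller end in $W_b$ | $b$ | $m+2$ |

There are $m+4=k$ colours in total. The edges of colour $a\le m$ form two vertex-disjoint graphs:

- one between $V_a$ and $\bigcup_{b\ne a}W_b$, with all smaller ends in $V_a$;
- one between $W_a$ and $\bigcup_{b\ne a}V_b$, with all smaller ends in $W_a$.

Every component of colour $m+1$ lies in some $V_a\cup W_a$, with all smaller ends in $V_a$. The same holds for colour $m+2$, with all smaller ends in $W_a$.

So the edges of any infinite monochromatic path are long, and their smaller ends lie in a single residue class modulo $2m$. By Lemma 6, its upper density is at most $1/(2m)=1/(2k-8)$. ∎

## 5. Proof of Theorem 2

We first recall the definition of $f$ from [11]. Let $\gamma=(\lambda-1)/(\lambda+1)$. For a 1-Lipschitz function $g:[0,\infty)\to\mathbb R$ with $g(0)=0$, put
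$$\Gamma^\pm(g,t)=\min\{x\ge0:\gamma x\pm g(x)\ge t\},$$
where $\min\varnothing=\infty$. Then
$$
h=\inf_g\ \limsup_{t\to\infty}\frac{\Gamma^+(g,t)+\Gamma^-(g,t)}{t},\qquad
f(\lambda)=1-\Bigl(\frac{2\lambda}{(1+\lambda)^2}\,h+\frac{2\lambda}{1+\lambda}\Bigr)^{-1}. \tag{4}
$$

Since $f\le F$ is proved in [11], we need only the lower bound. Fix $\lambda>1$ and set
$$\kappa=\frac1\lambda\in(0,1),\qquad c=\min_{q\ge1}\frac{q(q+1)}{q-\kappa}.$$

Our potential function is the norm
$$\|(u,v)\|=\sqrt{u^2+v^2-2\kappa uv}.$$
It comes from the inner product with positive definite Gram matrix $G=\begin{pmatrix}1&-\kappa\\-\kappa&1\end{pmatrix}$, and it is symmetric in $u$ and $v$. Completing the square gives
$$\|(u,v)\|\ge\sqrt{1-\kappa^2}\,\max(|u|,|v|). \tag{5}$$

**Lemma 7.** *For all real $u,v$ and all $0\le z<1$,*
$$\bigl\|\bigl(u,\ v+cz(u-\kappa v)\bigr)\bigr\|\le\frac{\|(u,v)\|}{1-z}.$$

*Proof.* Put $a=cz$ and $q=1/(1-z)\ge1$. Swapping the coordinates is an isometry, so it suffices to show that
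$$A=\begin{pmatrix}a&1-a\kappa\\1&0\end{pmatrix}$$
has operator norm at most $q$. The matrix
$$GA=\begin{pmatrix}a-\kappa&1-a\kappa\\1-a\kappa&-\kappa(1-a\kappa)\end{pmatrix}$$
is symmetric, so $A$ is self-adjoint for our inner product. Its eigenvalues are therefore real, and its norm is the larger of their absolute values. As $\operatorname{tr}A=a\ge0$, the norm equals the larger eigenvalue.

The characteristic polynomial of $A$ is $\chi(s)=s^2-1-a(s-\kappa)$. We have $\chi(\kappa)=\kappa^2-1<0$. Since $a=c(q-1)/q$, the definition of $c$ gives
$$\chi(q)=(q-1)\Bigl(q+1-\frac{c(q-\kappa)}{q}\Bigr)\ge0.$$
Hence the larger eigenvalue lies in $(\kappa,q]$. ∎

**Lemma 8.** *Let $X,Y:(0,\infty)\to[0,\infty)$ be nondecreasing. Suppose that for all $\sigma,\tau>0$,*
$$X(\sigma)-\kappa Y(\tau)\ge\tau\qquad\text{or}\qquad Y(\tau)-\kappa X(\sigma)\ge\sigma. \tag{6}$$
*Then $\limsup_{\tau\to\infty}(X(\tau)+Y(\tau))/\tau\ge c$.*

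*Proof.* Suppose not. Then there are $\theta\in(0,1)$, $r>1$ and $\tau_0>0$ such that $X(\tau)+Y(\tau)\le\theta c\tau/r$ for all $\tau\ge\tau_0$. For $j\ge0$, put
$$\tau_j=r^j\tau_0,\qquad X_j=X(\tau_j),\qquad Y_j=Y(\tau_j),\qquad Z_j=X_j+Y_j.$$
Then $Z_{j+1}\le\theta c\tau_j$, and $Z_0>0$ by (6). Define
$$a_j=\theta\,\frac{X_{j+1}-X_j}{Z_{j+1}},\qquad b_j=\theta\,\frac{Y_{j+1}-Y_j}{Z_{j+1}}.$$
These numbers lie in $[0,\theta]$. By the weighted AM–GM inequality,
$$
(1-a_j)(1-b_j)\ge1-a_j-b_j=1-\theta+\theta\frac{Z_j}{Z_{j+1}}\ge\Bigl(\frac{Z_j}{Z_{j+1}}\Bigr)^{\theta}. \tag{7}
$$

Define an infinite lattice walk starting at $(0,0)$ as follows. At $(m,n)$, if $X_m-\kappa Y_n\ge\tau_n$, move to $(m,n+1)$. Otherwise (6) gives $Y_n-\kappa X_m\ge\tau_m$, and we move to $(m+1,n)$.

For a move of the first kind, apply Lemma 7 to $(X_m,Y_n)$ with
$$z=\frac{Y_{n+1}-Y_n}{c(X_m-\kappa Y_n)}\le\frac{Y_{n+1}-Y_n}{c\tau_n}\le b_n.$$
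This gives $\|(X_m,Y_{n+1})\|\le\|(X_m,Y_n)\|/(1-b_n)$. By symmetry, a move of the second kind multiplies the norm by at most $1/(1-a_m)$.

Fix $N\ge1$, and let $(m,n)$ be the last point of the walk with $m,n\le N$. Up to that point, only the factors $1/(1-a_j)$ and $1/(1-b_j)$ with $j<N$ have occurred, each at most once. All these factors are at least $1$. So (7) gives
$$\|(X_m,Y_n)\|\le\|(X_0,Y_0)\|\,(Z_N/Z_0)^\theta=O(\tau_N^\theta).$$

The next move increases a coordinate that equals $N$. By the rule defining the walk, $\max(X_m,Y_n)\ge\tau_N$. Hence $\|(X_m,Y_n)\|\ge\sqrt{1-\kappa^2}\,\tau_N$ by (5). Since $\theta<1$, the two bounds contradict each other for large $N$. ∎

*Proof of Theorem 2.* Let $g$ be 1-Lipschitz with $g(0)=0$. We may assume that $\Gamma^\pm(g,t)$ are finite for all $t$, since otherwise the upper limit in (4) is infinite. The functions
$$u(x)=\frac{x+g(x)}2,\qquad v(x)=\frac{x-g(x)}2$$
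are continuous and nondecreasing, and vanish at $0$. As $\gamma=(1-\kappa)/(1+\kappa)$, we have
$$\gamma x+g(x)=\frac{2\,(u(x)-\kappa v(x))}{1+\kappa},\qquad \gamma x-g(x)=\frac{2\,(v(x)-\kappa u(x))}{1+\kappa}.$$

For $\tau>0$, put
$$x^\pm(\tau)=\Gamma^\pm\Bigl(g,\frac{2\tau}{1+\kappa}\Bigr),\qquad X(\tau)=u(x^-(\tau)),\qquad Y(\tau)=v(x^+(\tau)).$$
Both $X$ and $Y$ are nonnegative and nondecreasing. By continuity,
$$u(x^+(\tau))=\tau+\kappa Y(\tau),\qquad v(x^-(\sigma))=\sigma+\kappa X(\sigma). \tag{8}$$

If $x^+(\tau)\le x^-(\sigma)$, then (8) and the monotonicity of $u$ give the first alternative in (6). Otherwise, the monotonicity of $v$ gives the second. So Lemma 8 applies. Since $u(x)+v(x)=x$, (8) also gives
$$x^+(\tau)+x^-(\tau)=2\tau+(1+\kappa)\bigl(X(\tau)+Y(\tau)\bigr).$$
As $g$ was arbitrary, we conclude that
$$h\ge\frac{1+\kappa}{2}\bigl(2+(1+\kappa)c\bigr).$$
The expression in parentheses in (4) equals $\frac{2\kappa}{(1+\kappa)^2}h+\frac2{1+\kappa}$, which is therefore at least $2+\kappa c$. Thus
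$$f(\lambda)\ge1-\frac1{2+\kappa c}. \tag{9}$$

It remains to compute $c$. The derivative of $q(q+1)/(q-\kappa)$ has the sign of $q^2-2\kappa q-\kappa$. The positive root of this quadratic is $q_0=1/(s-1)$, where $s=\sqrt{\lambda+1}$.

If $\lambda\ge3$, then $q_0\le1$, so $c=2/(1-\kappa)$. The right side of (9) is then $(1+\kappa)/2=F(\lambda)$.

If $1<\lambda<3$, then $q_0>1$, so $c=2q_0+1$ and $\kappa c=q_0^2$. The right side of (9) is then
$$\frac{(s-1)^2+1}{2(s-1)^2+1}=\frac{\lambda+3-2s}{2\lambda+5-4s}=\frac{2\lambda^2+3\lambda+7+2s}{4\lambda^2+4\lambda+9}=F(\lambda).$$

Hence $f(\lambda)=F(\lambda)$ for all $\lambda>1$. The statement about forests follows from the results of [11] quoted in the introduction. ∎
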